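\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}

\title{\textbf{Error Exponents for Converting Quantum Dichotomies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum channel must turn many copies of one pair of states into many copies of another, reproducing the second state exactly and the first up to an error in trace distance. We solve two open problems about the exponential behavior of this error. For an arbitrary source and a commuting target of full rank, we determine the largest conversion rate compatible with each error exponent. The answer was previously known only when the source also commutes. For an arbitrary source and an arbitrary target, we determine the strong converse exponent. Both results assume that the second state of each pair has full rank, and both are single-letter formulas in $\alpha$-$z$ R\'enyi divergences. Their common ingredient is a measurement theorem: up to factors polynomial in the dimension and the number of outcomes, upper bounds on all outcome probabilities under two states can be met simultaneously unless a single pair of eigenvectors rules them out.
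\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{Blackwell1953} compared two statistical experiments by asking whether one can be processed into the other. The quantum version of a binary experiment is a pair of states $(\rho,\sigma)$, called a \emph{dichotomy}, and processing means applying a quantum channel. This paper studies the conversion of $n$ copies of a source $(\rho,\sigma)$ into $rn$ copies of a target $(\rho',\sigma')$. The second state must be reproduced exactly, while the first may carry an error in trace distance. When $\sigma$ and $\sigma'$ are Gibbs states, this is the problem of state conversion by Gibbs-preserving maps.

The critical rate is the ratio of relative entropies $D(\rho\|\sigma)/D(\rho'\|\sigma')$ \citep{BST2019,WW2019}. Below it the optimal error tends to zero exponentially fast, and above it the error tends to one exponentially fast. What are the two exponents?

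\citet{LCRTK2024}, henceforth LCRTK, studied this question for a commuting target. They obtained matching bounds in the small and moderate deviation regimes and above the critical rate. For exponentially small error they obtained a lower and an upper bound on the rate, which agree if the source commutes as well but leave a gap otherwise. For a non-commuting target, \citet{BY2024} found the strong converse exponent in purified distance. They deduced the trace-distance exponent when $\rho'$ is pure and left the general case open.

Theorem~\ref{thm:direct} closes the gap of LCRTK. For every exponent $E>0$, it gives the largest rate at which a quantum source can be converted into a commuting target with error $e^{-nE+o(n)}$. The rate is the smallest of three expressions. Two involve sandwiched R\'enyi divergences. The third involves the $\alpha$-$z$ divergences with $\max\{\alpha,1-\alpha\}\le z<1$.

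The difficulty is that a classical target supports all of its binary tests at once. To simulate it, one must commit to a single measurement on the source and then match every one of those tests. The optimal quantum tests at different thresholds need not be jointly measurable, so comparing tests one at a time overstates what can be done. Dephasing the source makes all tests compatible, but it destroys information.

Theorem~\ref{thm:measurement} identifies what a single measurement can do. Prescribe a pair of numbers $(P_y,Q_y)$ for each outcome $y$, and ask for a measurement with $\Tr M_y\rho\le P_y$ and $\Tr M_y\sigma\le Q_y$. If $u$ and $v$ are unit eigenvectors of $\rho$ and $\sigma$ with eigenvalues $\lambda$ and $\mu$, the Cauchy--Schwarz inequality shows that
\[
 |\ip uv|^2\le\max_y\ \min\{1,P_y/\lambda\}\,\min\{1,Q_y/\mu\}
\]
is necessary, up to the square of the number of outcomes. We prove that these inequalities are also sufficient, up to a factor polynomial in the dimension and the number of outcomes. Permutation symmetry compresses $n$ copies into a space of polynomial dimension, so this factor does not affect exponents.

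Theorem~\ref{thm:sc} answers the question of Berta and Yao. For arbitrary source and target, the strong converse exponent in trace distance is
\[
 \sup_{0<\gamma<1<\alpha}\frac{(\alpha-1)(1-\gamma)}{\alpha-\gamma}
 \Bigl[rD_{\gamma,\frac{\alpha-\gamma}{\alpha-1}}(\rho'\|\sigma')-D^*_\alpha(\rho\|\sigma)\Bigr].
\]
We do not determine the exponent for a non-commuting target below the critical rate.

\subsection{Related literature}

The closest papers are LCRTK and \citet{BY2024}. We use the reduction of approximate classical conversion to binary tests, due to \citet{Renes2016}, which is also the basis of the analysis in LCRTK. \citet{PVW2022} characterize strong converse exponents for probabilistic transformations of dichotomies. \citet{CGLQ2026} determine trace-distance exponents for soft covering, privacy amplification, convex splitting and decoupling.

A second literature concerns quantum hypothesis testing. For a binary test, the direct exponent is governed by Petz divergences \citep{Audenaert2007,Hayashi2007,Nagaoka2006} and the strong converse exponent by sandwiched divergences \citep{MO2015}. The use of eigenvector pairs to bound errors from below is due to \citet{NS2009}. \citet{Li2016} builds measurements for several hypotheses from nearly orthogonal pieces of eigenspaces, and \citet{CL2026} give sharper one-shot bounds. The two-outcome case of the probability bounds in Theorem~\ref{thm:measurement} is essentially known from this work. The new case is that of many outcomes, each constrained under both states. \citet{JR2025} study such constraints for a third, inconclusive outcome. Our proof makes an approximate construction exact by a linear correction that diagonal dominance keeps positive. \citet{LL2026} use a scalar calibration of this kind to reproduce classical experiments exactly.

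Finally, the $\alpha$-$z$ divergences were studied by \citet{AD2015}. They govern large-sample conversion within a special class of pairs, as described by \citet{Verhagen2026}. \citet{Roy2026} classifies all additive quantum R\'enyi divergences and discusses the restrictions they place on exact conversion.

Section~\ref{sec:example} works through an example, and Section~\ref{sec:model} sets up the problem. Section~\ref{sec:direct} treats rates below the critical rate. Section~\ref{sec:measurement} presents the measurement theorem, and Section~\ref{sec:sc} treats rates above the critical rate. Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendix.

\section{A Motivating Example}\label{sec:example}

Let the source consist of two pure states with squared overlap $1/2$.\footnote{Our theorems assume that $\sigma$ has full rank. We use pure states here because everything can be computed by hand.} Let the target be the pair of coins $p=(0.9,0.1)$ and $q=(0.1,0.9)$. From $n$ source copies we want $m=rn$ tosses, with no error under $\sigma$ and error at most $e^{-n}$ under $\rho$. Table~\ref{tab:example} compares three rates.

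\begin{table}[ht]
\centering
\caption{Conversion rates in the example}\label{tab:example}
\begin{tabular}{@{}lcc@{}}
\toprule
 & Formula & Value\\
\midrule
Upper bound on the rate after dephasing & $\log2/(0.8\log9)$ & $0.39$\\
Optimal rate & $\log2/(-2\log0.6)$ & $0.68$\\
Rate up to which binary tests give no obstruction & $\log2/(-\log0.6)$ & $1.36$\\
\bottomrule
\end{tabular}
\end{table}

Dephasing with respect to $\sigma^{\otimes n}$ amounts to asking whether the system is in that state. On the answer ``yes'' we must output $q^{\otimes m}$, and this answer has probability $2^{-n}$ under $\rho$. If $rD(q\|p)>\log2$, almost all of that probability becomes error, which is more than we can afford.

Binary tests suggest a much higher rate. The source admits tests with error probabilities $(0,2^{-n})$ and $(2^{-n},0)$. By Chernoff's theorem, every test on the target has one error probability of at least $0.6^{m+o(m)}$. Below the third rate, each target test is therefore outperformed by one of the two source tests.

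These two tests cannot be performed together, and the overlap of the source states measures the conflict. Fidelity does not decrease under a channel, so the output $\tilde p$ under $\rho$ satisfies
\[
 2^{-n/2}\le\sum_x\sqrt{\tilde p(x)\,q^{\otimes m}(x)}\le0.6^m+e^{-n/2}.
\]
Conversely, if $2^{-n/2}\le0.6^m$, an isometry maps the source states to the vectors $\sqrt{p^{\otimes m}}$ and $\sqrt{q^{\otimes m}}$, tensored with ancillas of suitable overlap. Measuring these vectors gives the target exactly. This establishes the middle row.

A mixed source has many pairs of eigenvectors, and each pair imposes a constraint like this one. We will show that all these constraints can be met together.

\section{Model}\label{sec:model}

\subsection{Conversion}

All spaces are finite dimensional, and logarithms are natural. An \emph{effect} is an operator $0\le T\le I$, and a \emph{measurement} is a finite family of effects summing to $I$. In the conversion problem, $\sigma$ and $\sigma'$ have full rank. The optimal error is
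\[
 \eps(n,m):=\min\Bigl\{\tfrac12\bigl\|\Lambda(\rho^{\otimes n})-\rho'^{\otimes m}\bigr\|_1:
 \Lambda\text{ is a channel with }\Lambda(\sigma^{\otimes n})=\sigma'^{\otimes m}\Bigr\}.
\]
For a rate $r>0$ we write $\eps_n(r):=\eps(n,\lfloor rn\rfloor)$.

\subsection{Divergences}

For real $\alpha$ and $z>0$, let
\[
 Z_{\alpha,z}(\rho\|\sigma):=\Tr\bigl(\rho^{\frac{\alpha}{2z}}\sigma^{\frac{1-\alpha}{z}}\rho^{\frac{\alpha}{2z}}\bigr)^z,
 \qquad
 D_{\alpha,z}(\rho\|\sigma):=\frac{\log Z_{\alpha,z}(\rho\|\sigma)}{\alpha-1}\quad(\alpha\ne1),
\]
with powers taken on supports. The Petz divergence is $D_{\alpha,1}$, and the sandwiched divergence is $D^*_\alpha:=D_{\alpha,\alpha}$. If $\rho$ is singular and $\alpha>1$, we set $D^*_\alpha(\sigma\|\rho):=\infty$. For probability distributions the value does not depend on $z$ and is the R\'enyi divergence $D_\alpha$.

\section{Conversion with Exponentially Small Error}\label{sec:direct}

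\subsection{The rate theorem}

In this section the target is a pair of distinct probability distributions $(p,q)$ with full support. For $0<\gamma\le\alpha<1$, put
\[
 z(\alpha,\gamma):=\max\Bigl\{\alpha,\ 1-\frac{\gamma(1-\alpha)}{1-\gamma}\Bigr\}.
\]
For $E>0$, define
\begin{align*}
 R_0(E)&:=\inf_{0<\gamma<1}\ \sup_{\gamma\le\alpha<1}\ \frac1{D_\gamma(p\|q)}
 \Bigl[D_{\alpha,z(\alpha,\gamma)}(\rho\|\sigma)-\frac{(\alpha-\gamma)E}{(1-\alpha)(1-\gamma)}\Bigr],\\
 R_+(E)&:=\inf_{\alpha>1}\ \sup_{1<\gamma\le\alpha}\ \frac1{D_\gamma(p\|q)}
 \Bigl[D^*_\alpha(\rho\|\sigma)-\frac{(\alpha-\gamma)E}{(\alpha-1)(\gamma-1)}\Bigr],\\
 R_-(E)&:=\inf_{\substack{\alpha>1\\ D^*_\alpha(\sigma\|\rho)<E}}\ \sup_{1<\gamma\le\alpha}\ \frac1{D_\gamma(q\|p)}
 \Bigl[D^*_\alpha(\sigma\|\rho)-\frac{(\alpha-\gamma)\bigl(E-D^*_\alpha(\sigma\|\rho)\bigr)}{\alpha(\gamma-1)}\Bigr].
\end{align*}
An empty infimum is $+\infty$.

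\begin{theorem}[Optimal rate at a given exponent]\label{thm:direct}
Let $\rho$ be any state, let $\sigma$ have full rank, and let $p\ne q$ have full support. For $E>0$, put $R(E):=\min\{R_0(E),R_+(E),R_-(E)\}$.
\begin{enumerate}
\item[(i)] If $0<r<R(E)$, then $\liminf_n-\frac1n\log\eps_n(r)\ge E$.
\item[(ii)] If $r>R(E)$, then $\limsup_n-\frac1n\log\eps_n(r)<E$.
\end{enumerate}
\end{theorem}

The function $R$ is nonincreasing, so the theorem also determines the exponent as a function of the rate. The limit of $-\frac1n\log\eps_n(r)$ exists and equals $\sup\{E:R(E)>r\}$, with $\sup\emptyset=0$, unless $R$ equals $r$ on an interval. There are at most countably many such rates.\footnote{LCRTK require $\eps_n(r)\le e^{-nE}$, without a subexponential factor. By Theorem~\ref{thm:direct}, their optimal rate converges to $R(E)$ at every continuity point of $R$.}

\subsection{Where the three constraints come from}

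The terms $R_+$ and $R_-$ come from binary tests. A target event that is rare under $p$, and much rarer under $q$, must be generated by a source effect with the same property. The event may be ignored only if its $p$-probability is below the permitted error. This gives $R_+$. A target event that is rare under $q$ can never be ignored, because $q$ must be reproduced exactly. Its effect may, however, be too likely under $\rho$ by as much as the permitted error. This gives $R_-$.

The term $R_0$ comes from the requirement that the effects sum to the identity. The overlap between an eigenvector of $\rho^{\otimes n}$ and an eigenvector of $\sigma^{\otimes n}$ has to be carried by some outcome. Either the error allowance absorbs it, or some target type is likely enough under both $p$ and $q$ to carry it. The parameter $\gamma$ selects a tangent to the curve of exponent pairs $(D(\tau\|p),D(\tau\|q))$ of the target types $\tau$. For $\gamma\ge1/2$, the source enters through the sandwiched divergence. For $\gamma<1/2$, the point $(\alpha,z(\alpha,\gamma))$ moves along the segment from $(\gamma,1-\gamma)$ to $(1,1)$.

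The necessity of each constraint follows from a short calculation. Sufficiency requires one measurement that respects all three, and we turn to it now.

\section{Simultaneous Measurement}\label{sec:measurement}

\subsection{The measurement theorem}

Let $\rho$ and $\sigma$ be any states on $\mathbb C^N$. Fix orthonormal eigenbases $(u_k)$ and $(v_l)$, with eigenvalues $(\lambda_k)$ and $(\mu_l)$. A \emph{budget} is a pair $(P,Q)$ of positive numbers. An effect $T$ \emph{meets} it if $\Tr T\rho\le P$ and $\Tr T\sigma\le Q$. We read $P/0$ as $+\infty$.

For any measurement $(M_y)$ and unit vectors $u,v$,
\begin{equation}\label{eq:cs}
 |\ip uv|\le\sum_y\sqrt{\me u{M_y}u\,\me v{M_y}v}.
\end{equation}
If $M_y$ meets $(P_y,Q_y)$, then $\me{u_k}{M_y}{u_k}\le\min\{1,P_y/\lambda_k\}$, and similarly for $v_l$. So a measurement can meet $J$ budgets only if \eqref{eq:overlap} below holds with an extra factor $J^2$.

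\begin{theorem}[Simultaneous measurement]\label{thm:measurement}
Let $(P_y,Q_y)_{y=1}^J$ be budgets with $\max_yP_y\ge1$ and $\max_yQ_y\ge1$. Suppose that
\begin{equation}\label{eq:overlap}
 |\ip{u_k}{v_l}|^2\le\max_y\ \min\{1,P_y/\lambda_k\}\,\min\{1,Q_y/\mu_l\}\qquad\text{for all }k,l.
\end{equation}
Then there is a measurement $(M_y)_{y=1}^J$ with the following properties, where $\Gamma:=10^9J^6N^5$.
\begin{enumerate}
\item[(a)] Each $M_y$ meets the budget $(\Gamma P_y,\Gamma Q_y)$.
\item[(b)] Every effect $T$ that meets one of the original budgets satisfies $T\le6JM_y$ for some $y$.
\end{enumerate}
\end{theorem}

The factor $\Gamma$ does not depend on the eigenvalues or the budgets, which will be exponentially small in our application. Part (b) says that the measurement leaves room for every effect within budget. We use it to insert the rare effects required by $R_+$ and $R_-$ without disturbing the other outcomes.

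\subsection{How the measurement is built}

After dominated budgets are removed, the outcomes can be ordered so that $P_y$ decreases and $Q_y$ increases. The proof in Appendix~\ref{app:measurement} then has three steps.

\paragraph{Step 1: Avoid the heavy eigenvectors.}
Outcome $y$ must nearly avoid the eigenvectors of $\rho$ with eigenvalue far above $P_y$, and those of $\sigma$ with eigenvalue far above $Q_y$. The first kind span an increasing chain of subspaces, and the second a decreasing chain. By \eqref{eq:overlap}, corresponding members of the two chains are almost orthogonal. This yields positive operators that avoid the heavy eigenvectors exactly and sum to nearly the identity.

\paragraph{Step 2: Add cushions.}
We add to each operator a small positive term on its heavy eigenvectors, of the size that the budget allows. This creates room for off-diagonal corrections.

\paragraph{Step 3: Distribute the deficit.}
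The remaining difference from the identity is only polynomially small, so an arbitrary normalization could violate the budgets. Instead, we assign each troublesome matrix entry to an outcome that can afford it according to \eqref{eq:overlap}. The ordering of the outcomes lets us do this consistently, by prescribing cumulative sums. Each correction is then dominated by the operator to which it is added, and positivity is preserved.

\section{Conversion above the Critical Rate}\label{sec:sc}

We now allow any target. Above the critical rate, the quantity of interest is $1-\eps_n(r)$.

\begin{theorem}[Strong converse exponent]\label{thm:sc}
Let $\rho$ and $\rho'$ be any states, and let $\sigma$ and $\sigma'$ have full rank. For every $r>0$,
\[
 \lim_{n\to\infty}-\frac1n\log\bigl(1-\eps_n(r)\bigr)
 =\sup_{0<\gamma<1<\alpha}\frac{(\alpha-1)(1-\gamma)}{\alpha-\gamma}
 \Bigl[rD_{\gamma,\frac{\alpha-\gamma}{\alpha-1}}(\rho'\|\sigma')-D^*_\alpha(\rho\|\sigma)\Bigr].
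\]
\end{theorem}

The channel that attains this exponent is simple. After the reduction by permutation symmetry, it sends one eigenvector of the source's second state to one eigenvector of the target's second state, with the largest probability that exactness permits. Otherwise it outputs a fixed state.

For pure $\rho'$, the case solved by \citet{BY2024}, the target term depends only on the prefactor $c=(\alpha-1)(1-\gamma)/(\alpha-\gamma)$. The formula then becomes
\[
 \sup_{0<c<1}\bigl[-r\log\Tr\rho'\sigma'^c-c\,D^*_{1/(1-c)}(\rho\|\sigma)\bigr].
\]
In general, the target enters through $\alpha$-$z$ divergences with $z>1$. This complements the range $z<1$ that appears in Theorem~\ref{thm:direct}.

\section{Concluding Remarks}\label{sec:conclusion}

For a commuting target, Theorems~\ref{thm:direct} and~\ref{thm:sc} describe the exponential behavior of the trace-distance error on both sides of the critical rate. Above that rate they cover non-commuting targets too. In each case the answer depends only on eigenvalues and overlaps of eigenvectors, and the $\alpha$-$z$ divergences are the generating functions of these data.

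Two questions remain open. The first is the exponent below the critical rate for a non-commuting target, an instance of which is raised by \citet{Roy2026}. His results show that exact conversion is then restricted by divergences outside the $\alpha$-$z$ family. The second is the extension of Theorem~\ref{thm:measurement} to three or more states. Undominated budgets then have no natural linear order, and our construction relies on one.

\part*{Appendix}
\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Preliminaries}

We use three published results. In the first two, $\pi_0$ and $\pi_1$ are states and $\pi_1$ has full rank.

\begin{itemize}
\item[(F1)] For $\alpha>1$, the divergence $D^*_\alpha$ does not increase under channels \citep{FL2013}. In particular, every effect $T$ satisfies
\[
 \Tr T\pi_1^{\otimes n}\ge e^{-nD^*_\alpha(\pi_0\|\pi_1)}\bigl(\Tr T\pi_0^{\otimes n}\bigr)^{\alpha/(\alpha-1)}.
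\]
\item[(F2)] Let $x,t\ge0$ satisfy $x\le D^*_\alpha(\pi_0\|\pi_1)+\frac{\alpha t}{\alpha-1}$ for all $\alpha>1$. Then there are effects $T_n$ with $\Tr T_n\pi_1^{\otimes n}\le e^{-nx}$ and $\Tr T_n\pi_0^{\otimes n}\ge e^{-nt-o(n)}$. This is the achievability of the exponent $\sup_{\alpha>1}\frac{\alpha-1}{\alpha}\bigl(x-D^*_\alpha(\pi_0\|\pi_1)\bigr)$ in \citet{MO2015}.
\item[(F3)] Let $(P,Q)$ and $(P',Q')$ be pairs of distributions on finite sets. Suppose that for every event $A$ there is a randomized test $\phi$ with $Q(\phi)\le Q'(A)$ and $P(\phi)\ge P'(A)-\eps$. Then a stochastic map sends $Q$ to $Q'$ and sends $P$ to within total variation distance $\eps$ of $P'$ \citep[see also LCRTK, Section~II.A]{Renes2016}. It suffices to check events because randomized tests are mixtures of them.
\end{itemize}

We next reduce the dimension by symmetry, a standard device \citep[see][]{Hayashi2001}. The permutation-invariant operators on $(\mathbb C^d)^{\otimes n}$ form a $*$-algebra of dimension at most $(n+1)^{d^2}$. Hence the space decomposes as $\bigoplus_iV_i\otimes K_i$, with $N_n:=\sum_i\dim V_i\le(n+1)^{d^2}$, in such a way that $\rho^{\otimes n}=\bigoplus_i\rho^{(i)}\otimes I$ and $\sigma^{\otimes n}=\bigoplus_i\sigma^{(i)}\otimes I$. Define states on $\bigoplus_iV_i$ by
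\[
 \rho_n:=\bigoplus_i(\dim K_i)\,\rho^{(i)},\qquad\sigma_n:=\bigoplus_i(\dim K_i)\,\sigma^{(i)}.
\]
Discarding $K_i$ and appending a maximally mixed state on $K_i$ convert $(\rho^{\otimes n},\sigma^{\otimes n})$ and $(\rho_n,\sigma_n)$ into each other. We may therefore use either pair, as source or as target, without changing $\eps(n,m)$ or the attainable measurement statistics.

Fix eigenbases of $\rho_n$ and $\sigma_n$, and let
\[
 \Omega_n:=\Bigl\{-\tfrac1n\bigl(\log\lambda_k,\ \log\mu_l,\ \log|\ip{u_k}{v_l}|^2\bigr):\lambda_k>0,\ \ip{u_k}{v_l}\ne0\Bigr\}\subset[0,\infty)^3.
\]
On the open cone $\mathcal W:=\{w\in\mathbb R^3:w_1+w_2>0,\ w_3>0\}$, define
\[
 \Psi(w):=-(w_1+w_2)\log Z_{\alpha,z}(\rho\|\sigma),\qquad\alpha=\frac{w_1}{w_1+w_2},\quad z=\frac{w_3}{w_1+w_2}.
\]
Thus $\Psi(w)=w_2D_{\alpha,z}(\rho\|\sigma)$ when $w_2\ne0$, and $\Psi(1,0,1)=0$. The function $\Psi$ is homogeneous of degree one. It is smooth, because the matrix inside $Z_{\alpha,z}$ is positive definite on the support of $\rho$ and depends smoothly on $(\alpha,z)$.

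\begin{lemma}[Eigenvector pairs]\label{lem:pairs}
Let $w\in\mathcal W$.
\begin{enumerate}
\item[(a)] $w\cdot\omega\ge\Psi(w)$ for every $n$ and every $\omega\in\Omega_n$.
\item[(b)] There are $\omega^n\in\Omega_n$ with $\omega^n\to\nabla\Psi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may take $w=(\alpha,1-\alpha,z)$. The functional $Z_{\alpha,z}$ is multiplicative under tensor products, additive under direct sums, and jointly homogeneous of degree one. Hence $Z_{\alpha,z}(\rho_n\|\sigma_n)=e^{-n\Psi(w)}$. This number is the sum of the $2z$-th powers of the singular values of $Y:=\rho_n^{\alpha/2z}\sigma_n^{(1-\alpha)/2z}$.

Let $s:=\max_{k,l}|\me{u_k}Y{v_l}|$. Then $s\le\|Y\|\le N_ns$ and $s^{2z}=\exp(-n\min_{\Omega_n}w\cdot\omega)$. Therefore
\[
 \Psi(w)\le\min_{\omega\in\Omega_n}w\cdot\omega\le\Psi(w)+\frac{(1+2z)\log N_n}{n},
\]
which gives (a). For (b) we argue as in the G\"artner--Ellis theorem. Let $\omega^n$ attain the minimum. For any direction $h$ and small $t>0$, part (a) at $w+th$ gives $\liminf_nh\cdot\omega^n\ge(\Psi(w+th)-\Psi(w))/t$. Let $t\downarrow0$, and apply the result to both $h$ and $-h$.
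\end{proof}

\section{Proof of Theorem~\ref{thm:measurement}}\label{app:measurement}

If one budget is at most another in both coordinates, delete it and give it the zero effect. The hypotheses are preserved, and the conclusions for the shorter list imply those for the longer. We may thus assume $P_1>\dots>P_J$ and $Q_1<\dots<Q_J$, so that $P_1,Q_J\ge1$. Put
\[
 a_{yk}:=\min\{1,P_y/\lambda_k\}^{1/2},\qquad b_{yl}:=\min\{1,Q_y/\mu_l\}^{1/2}.
\]
Then $a_{yk}$ is nonincreasing in $y$, and $b_{yl}$ is nondecreasing in $y$. Fix the constants
\[
 \kappa:=2050J^3N^2,\qquad L:=64\kappa^2,\qquad\eta:=N/\sqrt L.
\]

\subsection{Avoiding the heavy eigenvectors}

Let $F_y$ be the span of the $u_k$ with $\lambda_k>LP_y$, and let $G_y$ be the span of the $v_l$ with $\mu_l>LQ_y$. We use the same letters for the orthogonal projections onto these spaces. We have $0=F_1\subseteq\dots\subseteq F_J$ and $G_1\supseteq\dots\supseteq G_J=0$.

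Call $(k,l)$ a \emph{conflict} if, for every $y$, either $u_k\in F_y$ or $v_l\in G_y$. For a conflict,
\begin{equation}\label{eq:conflict}
 \min\{a_{yk},b_{yl}\}\le L^{-1/2}\quad\text{for every }y,
\end{equation}
and so $|\ip{u_k}{v_l}|\le L^{-1/2}$ by \eqref{eq:overlap}. If $u_k\in F_{y+1}$ and $v_l\in G_y$, then $(k,l)$ is a conflict. It follows that
\begin{equation}\label{eq:angle}
 \|F_{y+1}G_y\|\le\eta\qquad(1\le y<J).
\end{equation}

Let $(F,G)$ be one of the pairs $(F_{y+1},G_y)$ or $(F_y,G_y)$. For $f\in F$ and $g\in G$, \eqref{eq:angle} gives $\|f+g\|^2\ge(1-\eta^2)\max\{\|f\|^2,\|g\|^2\}$. Since $\eta\le1/2$, every vector has a unique decomposition
\begin{equation}\label{eq:decomp}
 x=f+g+h,\qquad f\in F,\quad g\in G,\quad h\perp F+G,
\end{equation}
and $\|f\|,\|g\|\le2\|x\|$ and $\|h\|\le\|x\|$.

Let $\Pi_y$ be the orthogonal projection onto $(F_y+G_y)^\perp$. With \eqref{eq:decomp} for $(F_y,G_y)$, we have $(F_y+G_y+\Pi_y)x-x=F_yg+G_yf$. Hence
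\begin{equation}\label{eq:almostid}
 \|F_y+G_y+\Pi_y-I\|\le4\eta.
\end{equation}
For $1\le j,y\le J$, define the projections
\[
 H^j_y:=\begin{cases}F_{y+1}-F_y&\text{if }y<j,\\ \Pi_j&\text{if }y=j,\\ G_{y-1}-G_y&\text{if }y>j,\end{cases}
 \qquad\text{and put}\qquad B_y:=\frac1J\sum_{j=1}^J\Pi_yH^j_y\Pi_y.
\]
For $y\ne j$, one of $F_yH^j_y$ and $G_yH^j_y$ is zero, and the other has norm at most $\eta$ by \eqref{eq:angle}. So \eqref{eq:almostid} gives $\|(I-\Pi_y)H^j_y\|\le5\eta$, and therefore $\|\Pi_yH^j_y\Pi_y-H^j_y\|\le10\eta$. Moreover, $\sum_yH^j_y=F_j+\Pi_j+G_j$. We conclude that
\begin{equation}\label{eq:base}
 \Pi_y/J\le B_y\le\Pi_y,\qquad\Bigl\|I-\sum_yB_y\Bigr\|\le10J\eta.
\end{equation}

\subsection{The cushions}

Using \eqref{eq:decomp} for $(F_y,G_y)$, define $W_y\ge0$ by
\[
 \me x{W_y}x:=P_y\me f{\rho^{-1}}f+Q_y\me g{\sigma^{-1}}g
 =\sum_ka_{yk}^2|\ip{u_k}f|^2+\sum_lb_{yl}^2|\ip{v_l}g|^2.
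\]
Then $\|W_y\|\le8/L$. If $u_k\in F_y$, then $\me{u_k}{W_y}{u_k}=a_{yk}^2$. Otherwise $a_{yk}^2\ge1/L$. The same reasoning applies to $v_l$, so in all cases
\begin{equation}\label{eq:Wdiag}
 \me{u_k}{W_y}{u_k}\le8\min\{a_{yk}^2,1/L\},\qquad\me{v_l}{W_y}{v_l}\le8\min\{b_{yl}^2,1/L\}.
\end{equation}
Since $8\kappa=\sqrt L$, the Cauchy--Schwarz inequality gives $\kappa|\me{u_k}{W_y}{v_l}|\le\min\{a_{yk},b_{yl}\}$. This matrix entry is zero if both $u_k\in F_y$ and $v_l\in G_y$.

The deficit
\[
 \Delta:=I-\sum_y(B_y+\kappa W_y)
\]
satisfies $\|\Delta\|\le10J\eta+8J\kappa/L\le11J\eta$. For each conflict, choose an outcome $y(k,l)$ attaining the maximum in \eqref{eq:overlap}, and set
\[
 d^y_{kl}:=\ip{u_k}{v_l}\,\mathbf 1\{y=y(k,l)\}-\kappa\me{u_k}{W_y}{v_l}.
\]
For a conflict, each $\Pi_y$ annihilates $u_k$ or $v_l$, so $\me{u_k}{B_y}{v_l}=0$. Thus
\begin{equation}\label{eq:d}
 \sum_yd^y_{kl}=\me{u_k}\Delta{v_l},\qquad|d^y_{kl}|\le2\min\{a_{yk},b_{yl}\},
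\end{equation}
and
\begin{equation}\label{eq:d2}
 |d^y_{kl}|\le a_{yk}b_{yl}\qquad\text{if }u_k\in F_y\text{ and }v_l\in G_y.
\end{equation}

\subsection{Distributing the deficit}

Put $C_0:=0$ and $C_J:=\Delta$. For $1\le y<J$, write $K:=(F_{y+1}+G_y)^\perp$. Define a Hermitian operator $C_y$ by prescribing its sesquilinear form on the direct sum $F_{y+1}\oplus G_y\oplus K$:
\begin{align*}
 \me f{C_y}x&:=\me f\Delta x&&\text{for }f\in F_{y+1},\ x\in F_{y+1}+K,\\
 \me x{C_y}{x'}&:=0&&\text{for }x,x'\in G_y+K,\\
 \me{u_k}{C_y}{v_l}&:=\sum_{j\le y}d^j_{kl}&&\text{for }u_k\in F_{y+1},\ v_l\in G_y.
\end{align*}
The remaining blocks are determined by Hermitian symmetry. Decompose $x$ by \eqref{eq:decomp} for $(F_{y+1},G_y)$. By \eqref{eq:d}, for $u_k\in F_{y+1}$ and $v_l\in G_y$,
\[
 \me{u_k}{\Delta-C_y}x=\sum_{l':\,v_{l'}\in G_y}\ip{v_{l'}}g\sum_{j>y}d^j_{kl'},
 \qquad
 \me x{C_y}{v_l}=\sum_{k':\,u_{k'}\in F_{y+1}}\ip f{u_{k'}}\sum_{j\le y}d^j_{k'l}.
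\]
The first expression vanishes for $x\in F_{y+1}$, and the second vanishes for $x\in G_y$. By \eqref{eq:d} and the monotonicity of $a_{jk}$ and $b_{jl}$ in $j$, their moduli are at most $4J\sqrt N\,a_{y+1,k}\|x\|$ and $4J\sqrt N\,b_{yl}\|x\|$, respectively. Also, by \eqref{eq:conflict} and \eqref{eq:d},
\[
 |\me x{C_y}x|\le|\me f\Delta f|+2|\me f\Delta h|+2|\me f{C_y}g|\le(8\|\Delta\|+16J\eta)\|x\|^2\le104J\eta\|x\|^2.
\]

Now let $X_y:=C_y-C_{y-1}=(\Delta-C_{y-1})-(\Delta-C_y)$, so that $\sum_yX_y=\Delta$. The inclusions $F_y\subseteq F_{y+1}$ and $G_y\subseteq G_{y-1}$, the preceding bounds, and \eqref{eq:d2} give the following for $u_k\in F_y$ and $v_l\in G_y$:
\begin{gather*}
 \|X_y\|\le208J\eta,\qquad F_yX_yF_y=G_yX_yG_y=0,\qquad|\me{u_k}{X_y}{v_l}|=|d^y_{kl}|\le a_{yk}b_{yl},\\
 \|X_yu_k\|\le8J\sqrt N\,a_{yk},\qquad\|X_yv_l\|\le8J\sqrt N\,b_{yl}.
\end{gather*}
At the endpoints $y=1$ and $y=J$ we use $F_1=0$, $C_0=0$, $G_J=0$ and $\Delta-C_J=0$.

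\subsection{Positivity and the budgets}

Set $M_y:=B_y+\kappa W_y+X_y$. These operators sum to $I$. Decompose $x$ by \eqref{eq:decomp} for $(F_y,G_y)$, and write $s^2:=\me x{W_y}x$. Expanding $f$ and $g$ in the eigenbases and applying the Cauchy--Schwarz inequality, we obtain
\[
 |\me x{X_y}x|\le208J\eta\|h\|^2+32JNs\|h\|+Ns^2\le\frac{\|h\|^2}{2J}+\frac\kappa2s^2.
\]
The last step uses $208J\eta\le1/(4J)$ and $32JNs\|h\|\le\|h\|^2/(4J)+1024J^3N^2s^2$. Since $\|h\|^2=\me x{\Pi_y}x$, this bound and \eqref{eq:base} give
\begin{equation}\label{eq:sandwich}
 \frac{\Pi_y+W_y}{2J}\le M_y\le\frac32(\Pi_y+\kappa W_y).
\end{equation}
In particular, $(M_y)$ is a measurement.

Because $\Pi_y$ annihilates $F_y$, we have $\Tr\Pi_y\rho\le NLP_y$. By \eqref{eq:Wdiag}, $\Tr W_y\rho\le8NP_y$. So $\Tr M_y\rho\le3NLP_y\le\Gamma P_y$. The bound under $\sigma$ is proved in the same way. This gives (a).

If $T$ meets budget $y$, then $\rho^{1/2}T\rho^{1/2}\le P_yI$, so $\me fTf\le P_y\me f{\rho^{-1}}f$. The analogous bound holds for $g$. Hence
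\[
 \me xTx\le3\bigl(\me fTf+\me gTg+\|h\|^2\bigr)\le3\me x{W_y+\Pi_y}x,
\]
and (b) follows from \eqref{eq:sandwich}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:direct}}

Write $m=\lfloor rn\rfloor$, and abbreviate $p^{\otimes m}$ and $q^{\otimes m}$ to $p^m$ and $q^m$. Let $\cT$ be the set of types of length $m$, whose size is polynomial in $n$. The class of type $\tau$ has $p^m$-probability between $|\cT|^{-1}e^{-mD(\tau\|p)}$ and $e^{-mD(\tau\|p)}$, and similarly for $q$. With $\tau_\gamma\propto p^\gamma q^{1-\gamma}$ and $\varphi(\gamma):=(1-\gamma)D_\gamma(p\|q)$, every distribution $\tau$ satisfies
\begin{equation}\label{eq:tilt}
 \gamma D(\tau\|p)+(1-\gamma)D(\tau\|q)=\varphi(\gamma)+D(\tau\|\tau_\gamma).
\end{equation}

We first rewrite two of the expressions in the theorem. For $0<\gamma<1$, put $\bar\gamma:=\max\{\gamma,1-\gamma\}$ and
\[
 \ell_\gamma(\omega):=\gamma\omega_1+(1-\gamma)\omega_2+\bar\gamma\omega_3,\qquad
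 w_\gamma(\theta):=(1-\theta)(1,0,1)+\theta(\gamma,1-\gamma,\bar\gamma).
\]
As $\alpha$ ranges over $[\gamma,1)$, the number $\theta=(1-\alpha)/(1-\gamma)$ ranges over $(0,1]$, and $w_\gamma(\theta)=(\alpha,1-\alpha,z(\alpha,\gamma))$. The expression in $R_0$ is at least $s$ if and only if
\begin{equation}\label{eq:R0}
 \Psi(w_\gamma(\theta))\ge\theta s\varphi(\gamma)+(1-\theta)E.
\end{equation}
For $1<\gamma\le\alpha$, the expression in $R_-$ is at least $s$ if and only if
\begin{equation}\label{eq:Rminus}
 D^*_\alpha(\sigma\|\rho)+\frac{\alpha t}{\alpha-1}\ge\vartheta\Bigl[sD_\gamma(q\|p)+\frac{\gamma t}{\gamma-1}\Bigr]+(1-\vartheta)E,
 \qquad\vartheta:=\frac{\alpha(\gamma-1)}{\gamma(\alpha-1)}\in(0,1].
\end{equation}
Here $t$ is arbitrary, since it cancels.

\subsection{Proof of (i)}

Fix $s$ with $r<s<R(E)$.

\paragraph{The main measurement.}
To each distribution $\tau$ associate the budget
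\begin{equation}\label{eq:budget}
 \bigl(e^{-n\min\{sD(\tau\|p),\,E\}},\ e^{-nsD(\tau\|q)}\bigr).
\end{equation}
We claim that every eigenvector pair of $(\rho_n,\sigma_n)$ satisfies the inequality in \eqref{eq:overlap} for one of these budgets. If $\lambda_k=0$ or the overlap is zero, take $\tau=q$. Otherwise the pair gives a point $\omega\in\Omega_n$, and we need a $\tau$ with
\[
 \bigl(\min\{sD(\tau\|p),E\}-\omega_1\bigr)^++\bigl(sD(\tau\|q)-\omega_2\bigr)^+\le\omega_3.
\]
If $\omega_1+\omega_3\ge E$, then $\tau=q$ works again.

Suppose that $\omega_1+\omega_3<E$. Since $s<R_0(E)$, for each $\gamma\in(0,1)$ there is a $\theta\in(0,1]$ satisfying \eqref{eq:R0}. Lemma~\ref{lem:pairs}(a) gives $(1-\theta)(\omega_1+\omega_3)+\theta\ell_\gamma(\omega)\ge\Psi(w_\gamma(\theta))$. Hence $\ell_\gamma(\omega)\ge s\varphi(\gamma)$ for every $\gamma\in(0,1)$. Relative entropy is convex and continuous in $\tau$, so the minimax theorem yields
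\begin{multline*}
 \min_\tau\Bigl[(sD(\tau\|p)-\omega_1)^++(sD(\tau\|q)-\omega_2)^+\Bigr]\\
 =\max_{a,b\in[0,1]}\min_\tau\Bigl[a(sD(\tau\|p)-\omega_1)+b(sD(\tau\|q)-\omega_2)\Bigr].
\end{multline*}
The inner minimum is at most zero if $ab=0$. Otherwise put $\gamma=a/(a+b)$. By \eqref{eq:tilt}, the inner minimum is
\[
 (a+b)\bigl[s\varphi(\gamma)-\gamma\omega_1-(1-\gamma)\omega_2\bigr]\le(a+b)\bar\gamma\,\omega_3=\max\{a,b\}\,\omega_3\le\omega_3.
\]
This proves the claim.

Replacing a distribution by a nearest type changes both relative entropies by $O(\log n/n)$, uniformly. So, after we multiply the budgets of the types by a common polynomial factor, each budget \eqref{eq:budget} is dominated by that of a type. The budgets of $p$ and $q$ supply the conditions $\max P_y\ge1$ and $\max Q_y\ge1$. Theorem~\ref{thm:measurement} gives a measurement $(M_\tau)_{\tau\in\cT}$ and polynomially bounded numbers $\Gamma_n\ge1$ with
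\begin{equation}\label{eq:main}
 \Tr M_\tau\rho_n\le\Gamma_n\bigl(e^{-nsD(\tau\|p)}+e^{-nE}\bigr),\qquad\Tr M_\tau\sigma_n\le\Gamma_ne^{-nsD(\tau\|q)}.
\end{equation}
Moreover, every effect $T$ that meets the budget \eqref{eq:budget} of $p$ or of $q$ satisfies $T\le\Gamma_nM_\tau$ for some $\tau$.

\paragraph{Inserting the rare effects.}
For $c>0$ and $t\ge0$, define
\[
 h_c(t):=\inf_{\gamma>1}\Bigl[cD_\gamma(p\|q)+\frac{\gamma t}{\gamma-1}\Bigr],
\]
and define $\bar h_c$ in the same way with $p$ and $q$ exchanged. The function $h_c$ is concave, nondecreasing and upper semicontinuous, and is therefore continuous. It satisfies $h_c(0)=cD(p\|q)$ and $h_s\ge h_r+(s-r)D(p\|q)$. The corresponding statements hold for $\bar h_c$. By (F1), every target event $A$ satisfies
\begin{equation}\label{eq:holder}
 p^m(A)\ge e^{-nt}\ \Longrightarrow\ q^m(A)\ge e^{-nh_r(t)},\qquad
 q^m(A)\ge e^{-nt}\ \Longrightarrow\ p^m(A)\ge e^{-n\bar h_r(t)}.
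\end{equation}

Choose $\delta\in(0,E)$ so small that the following two statements hold, together with their versions with $(p,h)$ and $(q,\bar h)$ exchanged:
\begin{gather}
 h_r(t+2\delta)\le h_s(t)\qquad\text{for all }t\in[0,E],\label{eq:delta1}\\
 (s-r)D(\tau\|q)\le2\delta\ \Longrightarrow\ sD(\tau\|p)\ge\bar h_r(\delta)+\delta.\label{eq:delta2}
\end{gather}
The first is possible by uniform continuity. The second is possible because its premise forces $\tau\to q$ as $\delta\to0$, and $sD(q\|p)>\bar h_r(0)$.

Let $t\in[0,E]$ and $\alpha>1$. Since $s<R_+(E)$, some $\gamma\in(1,\alpha]$ satisfies $D^*_\alpha(\rho\|\sigma)\ge sD_\gamma(p\|q)+\bigl(\frac\gamma{\gamma-1}-\frac\alpha{\alpha-1}\bigr)E$. Hence
\[
 D^*_\alpha(\rho\|\sigma)+\frac{\alpha t}{\alpha-1}\ge h_s(t).
\]
Since $s<R_-(E)$, either $D^*_\alpha(\sigma\|\rho)\ge E$ or \eqref{eq:Rminus} holds for some $\gamma$. In both cases,
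\[
 D^*_\alpha(\sigma\|\rho)+\frac{\alpha t}{\alpha-1}\ge\min\{\bar h_s(t),E\}.
\]
For each $t$ in the finite grid $\delta\mathbb Z\cap[0,E]$, (F2) now provides effects $T_t$ and $\bar T_t$ with
\begin{equation}\label{eq:rare}
\begin{aligned}
 \Tr T_t\rho_n&\ge e^{-nt-o(n)},&\Tr T_t\sigma_n&\le e^{-nh_s(t)},\\
 \Tr\bar T_t\sigma_n&\ge e^{-nt-o(n)},\qquad&\Tr\bar T_t\rho_n&\le e^{-n\min\{\bar h_s(t),\,E\}}.
\end{aligned}
\end{equation}
If $\rho$ is singular, we instead take $\bar T_t$ to be the projection onto the kernel of $\rho_n$, whose probability under $\sigma_n$ tends to one.

Each $T_t$ meets the budget of $p$, and each $\bar T_t$ meets the budget of $q$. Divide all of them by $\Gamma_n$ times their number. This preserves \eqref{eq:rare}. The rescaled effects can be subtracted together from the $M_\tau$ that dominate them, leaving positive remainders. We obtain a single refined measurement in which every $T_t$ and $\bar T_t$ is an outcome and every $M_\tau$ is a sum of outcomes.

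\paragraph{Matching the target tests.}
We apply (F3) to the outcome distributions of this measurement, with $\eps:=|\cT|\Gamma_ne^{-nE}$. Given a target event $A$, we need a combination $\Phi$ of the outcomes, with coefficients in $[0,1]$, such that
\begin{equation}\label{eq:goal}
 \Tr\Phi\sigma_n\le q^m(A),\qquad\Tr(I-\Phi)\rho_n\le p^m(A^c)+\eps.
\end{equation}
In what follows, $n$ exceeds a threshold that does not depend on $A$.

\emph{Case 1: $p^m(A)=e^{-nt}$ with $\delta\le t\le\infty$.} If $t\ge E$, take $\Phi=0$. Otherwise choose a grid point $t_0\in[t-2\delta,t-\delta]$ and take $\Phi=T_{t_0}$. Then $\Tr\Phi\rho_n\ge p^m(A)$. By \eqref{eq:delta1} and \eqref{eq:holder}, $\Tr\Phi\sigma_n\le e^{-nh_r(t)}\le q^m(A)$.

\emph{Case 2: $q^m(A^c)=e^{-nt}$ with $\delta\le t\le\infty$.} If $t\ge E$, take $\Phi=q^m(A)I$. Otherwise choose $t_0$ as before and take $\Phi=I-\bar T_{t_0}$. Then $\Tr\bar T_{t_0}\sigma_n\ge q^m(A^c)$ and $\Tr\bar T_{t_0}\rho_n\le e^{-n\bar h_r(t)}+e^{-nE}\le p^m(A^c)+\eps$.

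\emph{Case 3: $p^m(A)$ and $q^m(A^c)$ both exceed $e^{-n\delta}$.} Write $p^m(A^c)=e^{-nx}$ and $q^m(A)=e^{-ny}$. By \eqref{eq:holder}, $x\le\bar h_r(\delta)$ and $y\le h_r(\delta)$. We claim that every type satisfies
\begin{equation}\label{eq:alt}
 sD(\tau\|q)\ge y+\delta\qquad\text{or}\qquad sD(\tau\|p)\ge x+\delta.
\end{equation}
One of $A$ and $A^c$ contains at least half of the type class. If $A$ does, then $y\le rD(\tau\|q)+\delta$. Failure of the first alternative then gives $(s-r)D(\tau\|q)<2\delta$, and \eqref{eq:delta2} yields the second. The argument for $A^c$ is symmetric.

Let $\Phi$ be the sum of the $M_\tau$ over the types that satisfy the first alternative. Since $|\cT|\Gamma_n\le e^{n\delta}$, the bounds \eqref{eq:main} and \eqref{eq:alt} give \eqref{eq:goal}.

Thus $\eps_n(r)\le|\cT|\Gamma_ne^{-nE}$ for all large $n$, which proves (i).

\subsection{Proof of (ii)}

Let $\Lambda$ be an optimal channel acting on $(\rho_n,\sigma_n)$, and write $\eps=\eps_n(r)$. Let $M_\tau$ now denote the image under $\Lambda^\dagger$ of the projection onto the type class of $\tau$. These effects form a measurement. The number $\Tr M_\tau\sigma_n$ equals the $q^m$-probability of the class, and $\Tr M_\tau\rho_n$ is within $\eps$ of its $p^m$-probability.

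\paragraph{The case $r>R_0(E)$.}
By \eqref{eq:R0}, there is a $\gamma\in(0,1)$ for which the smooth function
\[
 \theta\mapsto\Psi(w_\gamma(\theta))-\theta r\varphi(\gamma)-(1-\theta)E
\]
is negative on $(0,1]$. At $\theta=0$ it equals $-E$. Let its maximum on $[0,1]$ be $-\zeta<0$, attained at $\theta_*$, and put $\omega:=\nabla\Psi(w_\gamma(\theta_*))$. By Euler's identity, the tangent line at $\theta_*$ is $w_\gamma(\theta)\cdot\omega-\theta r\varphi(\gamma)-(1-\theta)E$. By the first-order condition, this line is at most $-\zeta$ on $[0,1]$. Its values at the endpoints give
\[
 \omega_1+\omega_3\le E-\zeta,\qquad\ell_\gamma(\omega)\le r\varphi(\gamma)-\zeta.
\]

By Lemma~\ref{lem:pairs}(b), there are eigenvectors $u$ and $v$ of $\rho_n$ and $\sigma_n$, with eigenvalues $\lambda$ and $\mu$, whose points $\omega^n$ converge to $\omega$. Put $f:=|\ip uv|^2$, $U_\tau:=\me u{M_\tau}u$ and $V_\tau:=\me v{M_\tau}v$. For each type, $\Tr M_\tau\rho_n$ is at most $2\eps$ or at most $2e^{-mD(\tau\|p)}$. In the first case, $U_\tau V_\tau\le2\eps/\lambda$. In the second, we use $U_\tau,V_\tau\le1$, the bound $V_\tau\le e^{-mD(\tau\|q)}/\mu$, and \eqref{eq:tilt}. For large $n$ they give
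\[
 U_\tau V_\tau\le\bigl(U_\tau^\gamma V_\tau^{1-\gamma}\bigr)^{1/\bar\gamma}
 \le f\,\bigl(2e^{n\ell_\gamma(\omega^n)-m\varphi(\gamma)}\bigr)^{1/\bar\gamma}\le fe^{-n\zeta/2}.
\]
By \eqref{eq:cs}, $\sqrt f\le|\cT|\bigl(\sqrt{2\eps/\lambda}+\sqrt f\,e^{-n\zeta/4}\bigr)$. Hence $\eps\ge\lambda f/(8|\cT|^2)$ for large $n$. The exponent of $\eps$ is therefore at most $\omega_1+\omega_3<E$.

\paragraph{The case $r>R_+(E)$.}
There is an $\alpha>1$ such that
\[
 D^*_\alpha(\rho\|\sigma)<rD_\gamma(p\|q)+\Bigl(\frac\gamma{\gamma-1}-\frac\alpha{\alpha-1}\Bigr)E\qquad\text{for all }\gamma\in(1,\alpha].
\]
If $rD(\tau_\alpha\|p)\le E$, take $\gamma=\alpha$. Otherwise, by continuity, take $\gamma\in(1,\alpha)$ with $rD(\tau_\gamma\|p)=E$. In both cases \eqref{eq:tilt} shows that $\tau=\tau_\gamma$ satisfies
\begin{equation}\label{eq:plus}
 rD(\tau\|q)>D^*_\alpha(\rho\|\sigma)+\frac\alpha{\alpha-1}\,rD(\tau\|p).
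\end{equation}
Moving $\tau$ slightly toward $p$ preserves \eqref{eq:plus} and makes $rD(\tau\|p)<E$. Take type classes $A_n$ whose types converge to $\tau$. If $\eps\le p^m(A_n)/2$, the corresponding effect has probability at least $p^m(A_n)/2$ under $\rho_n$ and exactly $q^m(A_n)$ under $\sigma_n$. For large $n$ this contradicts (F1), by \eqref{eq:plus}. So $\eps>p^m(A_n)/2$, and the exponent is at most $rD(\tau\|p)<E$.

\paragraph{The case $r>R_-(E)$.}
There is an $\alpha>1$ with $D^*_\alpha(\sigma\|\rho)<E$ for which \eqref{eq:Rminus}, with $s=r$, fails for every $\gamma\in(1,\alpha]$. In particular, $\rho$ has full rank. Define
\[
 x(\tau):=D^*_\alpha(\sigma\|\rho)+\frac\alpha{\alpha-1}\,rD(\tau\|q),
\]
and let $\bar\tau_\gamma\propto q^\gamma p^{1-\gamma}$. Take $t=rD(\bar\tau_\gamma\|q)$ in \eqref{eq:Rminus}, and use \eqref{eq:tilt} with $p$ and $q$ exchanged. This gives
\[
 x(\bar\tau_\gamma)<\vartheta\,rD(\bar\tau_\gamma\|p)+(1-\vartheta)E\qquad\text{for all }\gamma\in(1,\alpha].
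\]
We claim that some $\tau$ satisfies $x(\tau)<\min\{E,rD(\tau\|p)\}$. If $rD(q\|p)\ge E$, take $\tau=q$. If $rD(\bar\tau_\alpha\|p)\le E$, take $\tau=\bar\tau_\alpha$, for which $\vartheta=1$. Otherwise take $\tau=\bar\tau_\gamma$ with $\gamma\in(1,\alpha)$ and $rD(\bar\tau_\gamma\|p)=E$.

Along types converging to $\tau$, (F1) shows that the corresponding effect has probability at least $e^{-nx(\tau)-o(n)}$ under $\rho_n$. The $p^m$-probability of the type class is exponentially smaller. Hence $\eps\ge e^{-nx(\tau)-o(n)}$, and $x(\tau)<E$. This completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{thm:sc}}

Let $m=\lfloor rn\rfloor$, and work with the reduced pairs $(\rho_n,\sigma_n)$ and $(\rho'_m,\sigma'_m)$. Primes denote objects of the target. For $a,b,c>0$, define the smooth homogeneous function
\[
 G(a,b,c):=r\Psi'(a,\ c,\ a+b+c)+\Psi(b+c,\ -c,\ b+c).
\]
The substitution $\gamma=a/(a+c)$, $\alpha=(b+c)/b$ is a bijection from the open simplex $a+b+c=1$ onto $\{0<\gamma<1<\alpha\}$. Under this substitution,
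\[
 c=\frac{(\alpha-1)(1-\gamma)}{\alpha-\gamma},\qquad z:=\frac1{a+c}=\frac{\alpha-\gamma}{\alpha-1},\qquad
 G=c\bigl[rD_{\gamma,z}(\rho'\|\sigma')-D^*_\alpha(\rho\|\sigma)\bigr].
\]
So the claimed exponent is the supremum $S$ of $G$ over the open simplex.

\paragraph{The exponent is at least $S$.}
Fix a point of the open simplex and an optimal channel $\Lambda$. Put $A:=\Lambda(\rho_n)$, $t_l:=\me{v'_l}A{v'_l}$, and $\bar A:=\sum_lt_l|v'_l\rangle\langle v'_l|$. By the Cauchy--Schwarz inequality, $A\le N'_m\bar A$.

The effect $\Lambda^\dagger(|v'_l\rangle\langle v'_l|)$ has probability $t_l$ under $\rho_n$ and $\mu'_l$ under $\sigma_n$. Since $(\alpha-1)/\alpha=c/(1-a)$, (F1) gives $t_l^{1-a}\le(e^{nD^*_\alpha(\rho\|\sigma)}\mu'_l)^c$. We also have $\min\{\lambda'_k,t_l\}\le(\lambda'_k)^at_l^{1-a}$. Lemma~\ref{lem:pairs}(a), applied to the target at $(a,c,1)$, therefore gives
\[
 |\ip{u'_k}{v'_l}|^2\min\{\lambda'_k,t_l\}\le V:=\exp\bigl(-c\,[mD_{\gamma,z}(\rho'\|\sigma')-nD^*_\alpha(\rho\|\sigma)]\bigr)
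 \qquad\text{for all }k,l.
\]
This is condition \eqref{eq:overlap} for the pair $(\bar A,\rho'_m)$ and the two budgets $(1,V)$ and $(V,1)$. Theorem~\ref{thm:measurement} provides an effect $T$ with $\Tr T\rho'_m\le\Gamma V$ and $\Tr(I-T)\bar A\le\Gamma V$, where $\Gamma$ is polynomial in $n$. For any two states,
\begin{equation}\label{eq:helstrom}
 1-\tfrac12\|A-B\|_1=\min_{0\le T\le I}\bigl[\Tr(I-T)A+\Tr TB\bigr].
\end{equation}
Hence $1-\eps_n(r)\le(N'_m+1)\Gamma V$. The lower limit of the exponent is at least $G(a,b,c)$, and thus at least $S$.

\paragraph{The exponent is at most $S$.}
Choose eigenvector pairs $(u,v)$ of the source and $(u',v')$ of the target. Let their eigenvalues be $(\lambda,\mu)$ and $(\lambda',\mu')$, and let their squared overlaps be $f$ and $f'$. Put $\nu:=\min\{1,\mu'/\mu\}$ and $K:=\sqrt\nu\,|v'\rangle\langle v|$. The operator $\sigma'_m-K\sigma_nK^\dagger$ is positive and has trace $\Tr(I-K^\dagger K)\sigma_n$. Let $\chi$ be its normalization, or any state if it is zero. Then
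\[
 \Lambda(X):=KXK^\dagger+\Tr\bigl[(I-K^\dagger K)X\bigr]\,\chi
\]
is a channel with $\Lambda(\sigma_n)=\sigma'_m$. Moreover, $\Lambda(\rho_n)\ge\nu\lambda f\,|v'\rangle\langle v'|$ and $\rho'_m\ge\lambda'|u'\rangle\langle u'|$. By \eqref{eq:cs}, every effect $T$ satisfies $\me{v'}{I-T}{v'}+\me{u'}T{u'}\ge f'/2$. So \eqref{eq:helstrom} gives
\begin{equation}\label{eq:sclower}
 1-\eps_n(r)\ge\tfrac12\min\bigl\{f'\lambda',\ f'\lambda f,\ f'\lambda f\mu'/\mu\bigr\}.
\end{equation}

Fix $\eta\in(0,1/3)$, and let $\Sigma_\eta$ be the part of the simplex where $a,b,c\ge\eta$. Let $(a,b,c)$ maximize $G$ on $\Sigma_\eta$, and put $\xi:=\nabla G(a,b,c)$. By Lemma~\ref{lem:pairs}(b), we can choose the eigenvector pairs so that their points converge to $\omega:=\nabla\Psi(b+c,-c,b+c)$ and $\omega':=\nabla\Psi'(a,c,1)$. The exponents of the three terms in \eqref{eq:sclower} then converge to
\[
 r(\omega'_1+\omega'_3),\qquad r\omega'_3+\omega_1+\omega_3,\qquad r(\omega'_2+\omega'_3)+\omega_1-\omega_2+\omega_3.
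\]
By the chain rule, these numbers are $\xi_1$, $\xi_2$ and $\xi_3$.

Let $C:=\log\|\sigma^{-1}\|$. Since $\rho\le e^C\sigma$, we have $\lambda f\le\me v{\rho_n}v\le e^{nC}\mu$, and so each $\xi_i$ is at least $-C$. The first-order condition and Euler's identity give $x\cdot\xi\le G(a,b,c)\le S$ for all $x\in\Sigma_\eta$. Evaluating at the vertices of $\Sigma_\eta$ yields $(1-2\eta)\xi_i\le S+2\eta C$ for each $i$. Therefore
\[
 \limsup_n-\frac1n\log\bigl(1-\eps_n(r)\bigr)\le\max_i\xi_i\le\frac{S+2\eta C}{1-2\eta}.
\]
Letting $\eta\downarrow0$ completes the proof.\hfill$\square$

\end{document}
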